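\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hq}{{/\!\!/}}
\newcommand{\low}{\mathrm{low}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{vista}[thm]{Vista}

\begin{document}

\title{\sc Non-nilpotent classes in the modular cohomology of finite general linear groups}
\author{Claude}
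\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lahtinen and Sprehn showed that the mod $p$ cohomology of $GL_N\F_{p^r}$ contains a non-nilpotent element in some degree linear in $N$. We prove that for $N\geq 6$ it is nonzero in \emph{every} degree beyond a bound linear in $N$, with non-nilpotent elements whenever parity allows. We also lower their degree for large families of $N$. Over odd prime fields the gain is a factor of up to about $p/2$, and the new degrees are optimal within a factor of $4$. Over $\F_2$ we reach the least possible degree for infinitely many $N$. The result for odd primes rests on a theorem of Ax--Katz type in connective Morava $K$-theory.
\end{abstract}

\section{Introduction}

We construct new non-nilpotent elements in $H^*(GL_N\F_q;\F_p)$, where $q=p^r$. Quillen \cite{QuillenK} proved that these groups vanish in positive degrees in the limit $N\to\infty$. Galatius, Kupers and Randal-Williams \cite[Corollary~C]{GKRW} showed that
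\begin{equation}\label{eq:vanishing}
H^d(GL_N\F_q;\F_p)=0\quad\text{for}\quad
\begin{cases}0<d<N+r(p-1)-2&\text{if }q\neq2,\\ 0<d<2N/3-1&\text{if }q=2.\end{cases}
\end{equation}
Nonzero classes of low degree were found in \cite{BNP,Sprehn} when $N$ is small relative to $p$. Milgram and Priddy \cite{MP} found classes for arbitrary $N$, in degrees exponential in $N$.

The first classes in degrees linear in $N$ are due to Lahtinen and Sprehn \cite[Theorem~1]{LS}. For $2\leq N\leq p^n$ they obtain a nonzero element of degree $r(2p^n-2p^{n-1}-1)$, and a non-nilpotent element of degree
\begin{equation}\label{eq:LS}
2r(p^n-1)\quad(p\text{ odd}),\qquad r(2^n-1)\quad(p=2).
\end{equation}
For $q=2$ they obtain non-nilpotent elements in all degrees having at least $n$ ones in binary \cite[Theorem~2]{LS}. Since then, Szymik \cite{Szymik} and the authors of \cite{GKRW} have found a non-nilpotent element of $H^3(GL_6\F_2;\F_2)$. Wang \cite{Wang} has constructed families of nonzero homology classes showing that the slope $2/3$ in \eqref{eq:vanishing} is optimal.

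To our knowledge, two questions remain open. The first is whether the cohomology is nonzero in most degrees of linear size. For instance, the binary condition above holds for only $(\log N)^{O(1)}$ of the degrees below a fixed multiple of $N$. The second is whether \eqref{eq:LS} can be lowered for large $N$. For the first we prove:

\begin{thm}[see Theorems~\ref{thm:every} and \ref{thm:every2}]\label{intro:every}
Put $a_q=2r(p+1)$ if $p$ is odd and $a_q=7r$ if $p=2$. There is a constant $b_q$, depending only on $q$, such that for $6\leq N\leq p^n$
\[ H^d(GL_N\F_q;\F_p)\neq0\quad\text{for every}\quad d\geq a_qp^n+b_q. \]
This group contains a non-nilpotent element if $d$ is even or $p=2$. For $q=2$ the conclusion holds for every $d\geq2^{n+1}-2$, and hence for every $d\geq4N$. \qed
\end{thm}

\noindent
One may take $p^n<pN$, so the threshold is linear in $N$. By \eqref{eq:vanishing}, it is optimal up to a factor depending only on $q$. For the second question we prove:

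\begin{thm}[see Theorems~\ref{thm:odd} and \ref{thm:two}]\label{intro:low}
Let $n\geq1$ and put $\kappa_n=n+p+p^2+\dots+p^n$.
\begin{enumerate}[(i)]
\item Let $p$ be odd and $k\geq2$. If
\[ (k-1/r)\,\kappa_n<N\leq kp^n, \]
then $H^*(GL_N\F_q;\F_p)$ has a non-nilpotent element of degree $2rk(p^n-1)$. For $r=1$ and $k=2$ this holds for all $p^n<N\leq2p^n$.
\item If $2\leq N<3\cdot2^{n-1}$, then $H^*(GL_N\F_2;\F_2)$ has a non-nilpotent element of degree $2^n-1$. \qed
\end{enumerate}
\end{thm}

\noindent
The range in (i) is nonempty for every $n$ when $rk<p$. In that range \cite{LS} gives degree $2r(p^{n+1}-1)$, which is larger by a factor of about $p/k$. For example, the degree for $GL_{50}\F_7$ drops from $684$ to $192$. When $r=1$ our degree is less than $4N$, whereas by \eqref{eq:vanishing} there is no cohomology in positive degrees below $N$. In (ii), when $N=3\cdot2^{n-1}-1$, the cohomology vanishes in all positive degrees below $2^n-1$, so the degree is exactly optimal. We do not determine the least degree of a non-nilpotent element for general $N$; see Vista~\ref{vista}.

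Theorem~\ref{intro:every} extends the push--pull construction of \cite{LS}, with the regular module of a local algebra in place of a two-dimensional representation. Starting from larger subrepresentations was suggested at the end of that paper. Theorem~\ref{intro:low}(i) comes from the class of the finite $GL_N\F_p$-set $\F_p^N$ in connective Morava $K$-theory $k(n)$:

\begin{thm}[see Theorem~\ref{thm:divisible}]
Let $p$ be odd and $N>(m-1)\kappa_n$. Then the class of $\F_p^N$ in $k(n)^0(BGL_N\F_p)$ is divisible by $v_n^m$. \qed
\end{thm}

\noindent
This is an analogue of the theorems of Ax \cite{Ax} and Katz \cite{Katz} on the divisibility of point counts. Its proof uses the functor cohomology computations of Franjou, Friedlander, Scorichenko and Suslin \cite{FFSS}. Theorem~\ref{intro:low}(ii) uses an equivariant form of Singer's algebraic transfer \cite{Singer}. Wang \cite{Wang} earlier detected homology classes of $GL_N\F_2$ in the cohomology of a subalgebra of the Steenrod algebra.

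Section~\ref{sec:blocks} recalls the representations on which our classes are evaluated. Section~\ref{sec:classes} constructs the classes attached to a local algebra, and section~\ref{sec:every} uses them to prove Theorem~\ref{intro:every}. Section~\ref{sec:ext} proves a vanishing result in functor cohomology, from which section~\ref{sec:card} deduces the divisibility theorem. The two parts of Theorem~\ref{intro:low} are proved in sections~\ref{sec:odd} and~\ref{sec:two}.

\subsection*{Conventions}

The existence of a nonzero or non-nilpotent class in a given degree does not depend on the coefficient field of characteristic $p$. We use $\F_q$ in sections~\ref{sec:blocks}--\ref{sec:every}. For a class $c$ on $GL_N\F_q$ and an $N$-dimensional representation $V$ of $G$, we write $c(V)\in H^*(G)$ for the pullback. Homotopy orbits are written $X\hq G$.

Let $E$ be an elementary abelian $p$-group. We write $R(E)\subset H^*(E;\F_q)$ for the polynomial algebra on $\Hom(E,\F_q)$, placed in degree $1$ if $p=2$ and, by the Bockstein, in degree $2$ if $p$ is odd. Its nonzero elements are non-nilpotent. For a homomorphism $z\colon E\to\F_q$ and $i\in\Z/r$, we write $z_i\in R(E)$ for the linear form $g\mapsto z(g)^{p^i}$, so that $z_0=z$. Powers such as $z_i^p$ are taken in $R(E)$. In mod $p$ cohomology, the transfer from a proper subgroup of $E$ is zero.

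\section{Representations with one fixed line}\label{sec:blocks}

In this section $E=\F_q^m$ with $m\geq1$, and $W=\Hom_{\F_q}(E,\F_q)$.

\begin{defn}
A \emph{block of rank $m$} is a representation $M$ of $E$ over $\F_q$ whose fixed space is a line $L=\F_q$, and for which $v\mapsto(g\mapsto gv-v)$ is a bijection from $(M/L)^E$ to $W$.
\end{defn}

\begin{lemma}[Lahtinen--Sprehn]\label{lem:blocks}
If $2\leq N\leq p^n$, there is a block of dimension $N$ and rank $m=\min(n,N-1)$.
\end{lemma}
\begin{proof}
By \cite[\S11]{LS}, the external tensor power $\Sym^{p-1}(\F_q^2)^{\otimes m}$ is a block, of dimension $p^m$. So is any subrepresentation containing the preimage of $(M/L)^E$, which has dimension $m+1$. Since $E$ is a $p$-group, such subrepresentations exist in every dimension from $m+1$ to $p^m$.
\end{proof}

We need two facts about sums over $W$. The second is essentially the computation of \cite[\S9]{LS}.

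\begin{lemma}\label{lem:sums}
\begin{enumerate}[(i)]
\item Let $K\supset R(E)$ be a field and $f\colon W\to K$ a nonzero function. Then $\sum_{z\in W}f(z)\prod_iz_i^{e_i}\neq0$ for some exponents $0\leq e_i<p^m$.
\item If $m\leq n$, then $\sum_{z\in W}(z_0\cdots z_{r-1})^{p^n-1}$ is not in the ideal of $R(E)$ generated by the $p^n$-th powers of linear forms.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a basis $y_1,\dots,y_m$ of $W$. Then $R(E)$ is polynomial on the forms $y_{a,i}=(y_a)_i$, and $z=\sum c_ay_a$ has $z_i=\sum c_a^{p^i}y_{a,i}$.

(i) For fixed $h\in\Z/r$ we have
\[ z_{h-j}^{p^j}=\sum_ac_a^{p^h}y_{a,h-j}^{p^j}\qquad(0\leq j<m). \]
The matrix $(y_{a,h-j}^{p^j})_{j,a}$ is invertible over $K$, because the terms of its determinant are distinct monomials. Hence the functions $z\mapsto z_i^{p^j}$ with $j<m$ span the space of additive maps $W\to K$. That space generates the algebra of all functions $W\to K$ and is closed under $p$-th powers. The monomials in the $z_i^{p^j}$ with exponents less than $p$ therefore span the algebra, and one of them pairs nontrivially with $f$.

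(ii) Put $b_a=(p-1)p^{a-1}$ for $a<m$ and $b_m=p^n-p^{m-1}$. These numbers are less than $p^n$, and they add up to $p^n-1$ without carries in base $p$. The coefficient of $\prod_{a,i}y_{a,i}^{b_a}$ in the sum is
\[ \binom{p^n-1}{b_1,\dots,b_m}^{r}\prod_a\sum_{c\in\F_q}c^{\,b_a(q-1)/(p-1)}. \]
The multinomial coefficient is prime to $p$, and each inner sum is $-1$.
\end{proof}

\section{Characteristic classes from local algebras}\label{sec:classes}

Let $\cO=\F_q\oplus\fm$ be a finite commutative local $\F_q$-algebra with $x^p=0$ for all $x\in\fm$. The group $A=1+\fm$ is elementary abelian and acts on $\cO$ by multiplication. Let $\Gamma$ be the automorphism group of the $\F_q$-algebra $\cO$.

Let $\delta\in R(A)$ be the product of all nonzero homomorphisms $A\to\F_p$. It is $\Gamma$-invariant and restricts to zero on every proper subgroup of $A$. Put
\[ \ft=\Big\{\delta\sum_{\gamma\in\Gamma}\gamma^*\alpha\ \Big|\ \alpha\in H^*(A)\Big\}. \]
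This is an ideal of $H^*(A)^\Gamma$. The group $\Gamma$ acts faithfully on the domain $R(A)$, so by independence of characters $\ft$ contains a nonzero homogeneous element of $R(A)$.

\begin{defn}
A representation $U$ of an elementary abelian $p$-group $E$ has \emph{type $\cO$} if $U\cong\phi_U^*\cO$ for a surjective homomorphism $\phi_U\colon E\to A$.
\end{defn}

Such a $\phi_U$ extends to an algebra surjection $\F_qE\to\cO$ whose kernel is the annihilator of $U$. Thus $\Gamma$ permutes the possible choices of $\phi_U$ freely and transitively.

\begin{prop}\label{prop:classes}
For each homogeneous $\beta\in\ft$ there is a class $c_\beta\in H^*(GL_N\F_q)$ of the same degree with the following property. For every $N$-dimensional representation $V$ of an elementary abelian $p$-group $E$,
\[ c_\beta(V)=\sum_U\phi_U^*\beta, \]
where $U$ runs over the subrepresentations of $V$ of type $\cO$.
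\end{prop}
\begin{proof}
Write $\beta=\delta\sum\gamma^*\alpha$ and $G=GL_N\F_q$. The group $G\times A$ acts on the set $\Emb(\cO,\F_q^N)$ of linear embeddings, with $A$ acting freely. Hence the first of the projections
\[ BG\xleftarrow{\ \pi\ }\Emb(\cO,\F_q^N)\hq(G\times A)\xrightarrow{\ \tau\ }BA \]
is equivalent to a finite covering. Set $c_\beta=-\pi_!\tau^*(\delta\alpha)$.

After pulling back to $E$, only the $E$-fixed points of $\Emb(\cO,V)/A$ contribute to the transfer. A fixed point is the orbit of an embedding $f$ with $g\circ f=f\circ\phi(g)$ for a homomorphism $\phi\colon E\to A$. It contributes $\phi^*(\delta\alpha)$, which vanishes unless $\phi$ is onto. For a given image $U$ and a given choice of surjection $\phi=\phi_U$, the embeddings $f$ form a torsor under $\cO^\times=\F_q^\times\times A$. They therefore give $q-1$ fixed points. Summing over the choices of $\phi_U$ gives the formula.
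\end{proof}

\section{Classes in every degree}\label{sec:every}

We now choose the algebra. Let
\[ \cO_0=\F_q[s]/(s^3)\quad(p\text{ odd}),\qquad\cO_0=\F_q[s,s']/(s^2,s'^2)\quad(p=2), \]
with maximal ideal $\fm_0$, and put $A_0=1+\fm_0$. Let $\cO=\cO_0\oplus\F_qt$, where $t^2=0$ and $t\fm_0=0$. Then $A=A_0\times(1+\F_qt)$.

The coefficients of $s$, $s'$ and $t$ are homomorphisms $\ell,\ell',\zeta\colon A\to\F_q$, where $s'$ and $\ell'$ are omitted for $p$ odd. We have $R(A)=R(A_0)[\zeta_0,\dots,\zeta_{r-1}]$. For nonzero $f\in R(A)$, let $f^\low$ be its nonzero part of least total degree in the $\zeta_i$. Note that $(fg)^\low=f^\low g^\low$.

\begin{lemma}\label{lem:invariants}
\begin{enumerate}[(i)]
\item There are a character $\chi\colon\Gamma\to\F_q^\times$ and elements $\Delta_i\in R(A)$, $i\in\Z/r$, of cohomological degree $a_q/r$, such that $\gamma^*\Delta_i=\chi(\gamma)^{p^i}\Delta_i$ and $\Delta_i^\low$ is $\zeta_i$ times a nonzero element of $R(A_0)$.
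\item There are nonzero homogeneous $g_1,g_2\in R(A)^\Gamma$, of coprime polynomial degrees, with $g_1^\low,g_2^\low\in R(A_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\chi$ be the determinant of the action on $\fm/\fm^2$. Let $\Delta_i$ be the determinant of the square matrix with rows
\[ \big(\ell_{i-j}^{p^j},\ (\ell'_{i-j})^{p^j},\ \zeta_{i-j}^{p^j}\big),\qquad0\leq j<\dim\fm/\fm^2. \]
Under $\gamma$, every row is transformed by the $i$-th Frobenius twist of the matrix of $\gamma$ on $\fm/\fm^2$. The polynomial degree of $\Delta_i$ is $1+p$ for $p$ odd and $1+2+4$ for $p=2$. Expanding along the last column gives the claim about $\Delta_i^\low$.

(ii) Let $p$ be odd. Then $1+x\mapsto x-x^2/2$ is a $\Gamma$-equivariant isomorphism $A\to\fm$. Let $u\colon A\to\F_q$ be its $s^2$-coordinate. Each $\gamma$ preserves the socle $\langle s^2,t\rangle$ and multiplies $s$ by some scalar $c$ modulo the socle. So $\gamma^*\ell=c\ell$, the span of $\ell$ and $\zeta$ is preserved, and $\gamma^*u\equiv c^2u$ modulo that span. Take
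\[ g_1=\ell^{q-1},\qquad g_2=\ell^{q-3}\prod_{a,b\in\F_q}(u+a\ell+b\zeta). \]
The degree $q^2+q-3$ of $g_2$ is $-1$ modulo $q-1$.

Let $p=2$. Since $\Gamma$ preserves the socle $\langle ss',t\rangle$, it preserves the span of $\ell$ and $\ell'$. Each $D_j=\ell_{-j}^{2^j}\ell'+\ell\,(\ell'_{-j})^{2^j}$ transforms by the determinant of this action. Take $g_1=D_1^{q-1}$ and $g_2=D_1^{q-2}D_2$. Their degrees are the consecutive odd numbers $3q-3$ and $3q-1$.
\end{proof}

Let $M$ be a block of rank $m$, and regard $V=M\oplus\cO_0$ as a representation of $E\times A_0$. For $z\in W$ define
\[ \phi_z\colon E\times A_0\to A,\qquad(g,a)\mapsto a+z(g)t. \]
This is onto when $z\neq0$. The map $\phi_z^*$ fixes $H^*(A_0)$ and sends $\zeta_i$ to $z_i$. Put $\sigma(\beta)=\sum_{z\in W}\phi_z^*\beta$.

\begin{lemma}\label{lem:main-term}
If $\beta\in\ft$ is homogeneous and $\sigma(\beta)\neq0$, then $c_\beta(V)\neq0$.
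\end{lemma}
\begin{proof}
Let $Z=1+\fm_0^2$, a nontrivial subgroup of $A_0$. A subrepresentation $U$ of type $\cO$ has a single generator $(v,x)$. If $x\in\fm_0$, then $Z$ acts trivially on $U$. Otherwise
\[ U=\F_q(v,x)\oplus Iv\oplus\fm_0, \]
where $I\subset\F_qE$ is the augmentation ideal, and we may assume $x=1$. Counting dimensions gives $\dim Iv=1$. So $Iv=L$, and $v$ represents a nonzero $z\in W$. Conversely, each nonzero $z$ determines exactly one such $U$, and $U\cong\phi_z^*\cO$.

Since $\phi_0^*\beta=0$, Proposition~\ref{prop:classes} gives $c_\beta(V)=\sigma(\beta)+c'$, with $c'$ inflated from $(E\times A_0)/Z$. Let $A'$ be a complement to $Z$ in $A_0$. No $\phi_z$ maps $E\times A'$ onto $A$, so $\sigma(\beta)$ restricts to zero on $E\times A'$. If $c_\beta(V)=0$, then $c'$ also restricts to zero there. This forces $c'=0$, and hence $\sigma(\beta)=0$.
\end{proof}

\begin{thm}\label{thm:every}
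There is a constant $b_q$ such that $H^d(GL_N\F_q)\neq0$ whenever $6\leq N\leq p^n$ and $d\geq a_qp^n+b_q$. If moreover $d$ is even or $p=2$, this group contains a non-nilpotent element.
\end{thm}
\begin{proof}
Fix a nonzero homogeneous $\beta_0\in\ft\cap R(A)$, depending only on $q$. By Lemma~\ref{lem:blocks}, choose $M$ of rank at most $n$ so that $\dim V=N$. The function $f(z)=\phi_z^*(\beta_0^\low)$ is nonzero for $z\neq0$. By Lemma~\ref{lem:sums}(i), there are $e_i<p^n$ with
\begin{equation}\label{eq:nonzero-sum}
\sum_{z\in W}f(z)\prod_iz_i^{e_i}\neq0.
\end{equation}
Rescaling $t$ is an automorphism of $\cO$, so $f(cz)=f(z)$ for $c\in\F_q^\times$. Substituting $cz$ for $z$ in \eqref{eq:nonzero-sum} now shows that $q-1$ divides $\sum e_ip^i$. Thus $\prod\Delta_i^{e_i}$ is $\Gamma$-invariant, and for all $a,b\geq0$
\[ \beta=\beta_0\,g_1^ag_2^b\prod_i\Delta_i^{e_i}\in\ft. \]

The element $\sigma(\beta^\low)$ is the component of $\sigma(\beta)$ of a certain degree in the variables of $R(E)$. It is the product of \eqref{eq:nonzero-sum} with a nonzero element of $R(A_0)$. So $\sigma(\beta)\neq0$. By Lemma~\ref{lem:main-term}, $c_\beta(V)$ is a nonzero element of $R(E\times A_0)$, and $c_\beta$ is non-nilpotent.

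The cohomological degree of $\prod\Delta_i^{e_i}$ is less than $a_qp^n$. The polynomial degrees of the products $g_1^ag_2^b$ include all integers beyond a bound depending only on $q$. This proves the theorem when $d$ is even or $p=2$.

For $p$ odd, let $x\in H^1(A_0)$ be the class of the homomorphism $\ell$. Then $x\ell^{q-2}$ is $\Gamma$-invariant of degree $2q-3$, and $\sigma(x\ell^{q-2}\beta)=x\ell^{q-2}\sigma(\beta)\neq0$. Lemma~\ref{lem:main-term} now gives the odd degrees.
\end{proof}

For $q=2$, a smaller algebra gives an explicit threshold.

\begin{thm}\label{thm:every2}
If $6\leq N\leq2^n$, then $H^d(GL_N\F_2)$ contains a non-nilpotent element for every $d\geq2^{n+1}-2$.
\end{thm}
\begin{proof}
We may assume $n=\lceil\log_2N\rceil$, so that $N\geq n+3$. Choose a block $M$ of rank $n$ and dimension $N-2$. This time take $\cO_0=\F_2[s]/(s^2)$, and define $\cO$, $V$, $\ell$, $\zeta$ and $\phi_z$ as before. A subrepresentation of type $\cO$ has a two-dimensional fixed space, so it contains all fixed vectors of $V$. It follows that these subrepresentations are the ones attached to the nonzero $z\in W$. Hence $c_\beta(V)=\sigma(\beta)$ for $\beta\in\ft$.

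Here $\Gamma=GL_2\F_2$. Put $u=\zeta^2+\zeta\ell$. Then $u+\ell^2$ is invariant, and $\delta=u\ell=\sum_\gamma\gamma^*(\zeta^2\ell)$. So for $i\geq0$ and $0\leq k\leq2^n-3$,
\[ \beta=(u+\ell^2)^i(u\ell)^{2^n-1-k}\in\ft. \]

The function $z\mapsto\phi_z^*u$ is additive. If $h<2^n-1$, its $h$-th power is a product of fewer than $n$ additive functions on $\F_2^n$, so $\sigma(u^h)=0$. In general, all terms of $\sigma(u^h)$ have degree at least $h$ in the variables of $R(E)$. The part of degree $h$ is $\ell^h\sum z^h$, which is nonzero for $h=2^n-1$ by Lemma~\ref{lem:sums}(ii). Therefore $c_\beta$ is non-nilpotent if $\binom ik$ is odd, that is, if $i=k+f$ where $k$ and $f$ have no binary one in the same place. Its degree is then $3(2^n-1)+2f-k$.

If $d=2^{n+1}-1$, or if $d\geq2^{n+1}-2$ and $d\equiv-2\pmod{2^n}$, then $d$ has at least $n$ binary ones and \cite[Theorem~2]{LS} applies. For every other $d\geq2^{n+1}-2$, the integer $D=d-3(2^n-1)$ satisfies $D\geq-(2^n-3)$ and $D\not\equiv1\pmod{2^n}$. We solve $D=2f-k$ as follows.
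\begin{itemize}
\item If $D\leq0$, take $k=-D$ and $f=0$.
\item If $D>0$ is even, take $k=0$ and $f=D/2$.
\item If $D>0$ is odd, let $2^a$ be the exact power of $2$ dividing $D-1$, so $1\leq a<n$. Take $k=2^a-1$ and $f=(D-1+2^a)/2$, a multiple of $2^a$.\qedhere
\end{itemize}
\end{proof}

\section{Truncated symmetric powers}\label{sec:ext}

In sections~\ref{sec:ext}--\ref{sec:odd}, $p$ is odd and $n\geq1$ is fixed. Put
\[ \nu=2p^n-2,\qquad\omega=(p-1)\kappa_n,\qquad\lambda=\frac{p^{n+1}-1}{2p^n-1},\qquad\eta=\frac{n(p-2)}2. \]
Then $p/2<\lambda\leq p-1$, and
\begin{equation}\label{eq:margin}
\omega-\lambda\nu=\lambda+(n-1)(p-1)>\eta.
\end{equation}

Let $\cV$ be the category of finite-dimensional $\F_p$-vector spaces. Let $\cL$ be the category of pairs $(V,L)$, where $L\subset V$ is a line, with morphisms the linear maps carrying $L$ onto $L'$. We write $\Ext_\cV$ and $\Ext_\cL$ for Ext groups of functors from these categories to $\F_p$-vector spaces.

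Let $I^w(V)\subset\F_p[V]$ be the $w$-th power of the augmentation ideal, with $I^w(V)=\F_p[V]$ for $w\leq0$. The quotient $\bar S^w=I^w/I^{w+1}$ is the degree $w$ part of the symmetric algebra modulo $p$-th powers. Our aim is the following result.

\begin{prop}\label{prop:ext}
Let $s\geq1$.
\begin{enumerate}[(i)]
\item If $w-u>s\omega$ and $i\leq s\nu+1$, then $\Ext^i_\cV(I^w,\bar S^u)=0$.
\item If $w-u>s\omega-(p-1)$ and $i\leq s\nu$, then $\Ext^i_\cL(I^w(V/L),\bar S^u(V))=0$.
\end{enumerate}
\end{prop}

We use the following results from \cite{FFSS}, in which $m$ runs over the non-negative integers.
\begin{enumerate}[(F1)]
\item (Theorem~6.3.) The trigraded algebra $\Ext^*_\cV(\Lambda^*,S^*)$ is exterior, with one generator in each of the groups
\[ \Ext^{2p^jm+p^j-1}(\Lambda^{p^j},S^1)\ \ (j\geq0),\qquad\Ext^{2p^jm}(\Lambda^1,S^{p^j})\ \ (j\geq1). \]
The algebra $\Ext^*_\cV(S^*,S^*)$ is a divided power algebra, with one generator in each of the groups
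\[ \Ext^{2p^jm+2p^j-2}(S^{p^j},S^1)\ \ (j\geq0),\qquad\Ext^{2p^jm}(S^1,S^{p^j})\ \ (j\geq1). \]
\item (Theorem~1.7.) If $X^*$ is an exponential functor, such as $S^*$ or $\bar S^*$, and $F,F'$ have finite-dimensional values, then
\[ \Ext^*_\cV(X^w,F\otimes F')=\bigoplus_{a+b=w}\Ext^*_\cV(X^a,F)\otimes\Ext^*_\cV(X^b,F'). \]
The same holds with the two variables of $\Ext$ exchanged.
\item (Proposition~1.5 and Lemma~1.12.) Polynomial functors with finite-dimensional values have projective resolutions of finite type. On functors with finite-dimensional values, the duality $F^\#(V)=F(V^*)^*$ gives $\Ext^*(F,F')=\Ext^*(F'^\#,F^\#)$.
\end{enumerate}

\begin{lemma}\label{lem:estimate}
If $\Ext^i_\cV(\bar S^w,\bar S^u)$ or $\Ext^i_\cV(I^w,\bar S^u)$ is nonzero, then $w-u\leq\lambda i+\eta$.
\end{lemma}
\begin{proof}
The Koszul complex on the $p$-th powers is a finite natural resolution
\begin{equation}\label{eq:koszul}
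\cdots\to\Lambda^2\otimes S^{w-2p}\to\Lambda^1\otimes S^{w-p}\to S^w\to\bar S^w\to0.
\end{equation}
Suppose first that $\Ext^i(\bar S^w,S^u)\neq0$. Then $\Ext^{i-a}(\Lambda^a\otimes S^{w-pa},S^u)\neq0$ for some $a$. By (F1) and (F2), the triple $(i,w,u)$ is a sum of triples of the forms
\begin{align*}
&\text{(a)}\ (2p^jm+2p^j-1,\ p^{j+1},\ 1), &&\text{(b)}\ (2p^jm+1,\ p,\ p^j),\ j\geq1,\\
&\text{(c)}\ (2p^jm+2p^j-2,\ p^j,\ 1), &&\text{(d)}\ (2p^jm,\ 1,\ p^j),
\end{align*}
with no triple of form (a) repeated. We claim that
\begin{equation}\label{eq:two-bounds}
w-u\leq\lambda i+\eta\qquad\text{and}\qquad w-pu\leq\lambda(i-u).
\end{equation}

Each listed triple satisfies $w-u\leq\lambda i$, except for the $n$ triples of form (a) with $m=0$ and $j<n$. Here we use that $(p^{j+1}-1)/(2p^j-1)$ decreases with $j$. Since $\lambda>p/2$, each exception has $w-u-\lambda i\leq p/2-1$. This proves the first inequality.

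The second inequality can be written $w\leq\lambda i+(p-\lambda)u$. It holds for (a) because $\lambda>p/2$, and for (b) because $i,u\geq1$. It holds for (c) and (d) because these satisfy $w\leq\lambda i+u$ and $p-\lambda\geq1$. This proves the claim.

By (F2), the second inequality persists if $S^u$ is replaced by a tensor product of symmetric powers of total degree $u$. The bar complex of the symmetric algebra is a resolution
\[ 0\to\Lambda^u\to(S^1)^{\otimes u}\to\cdots\to S^u\to0 \]
by sums of such products. So the second inequality also holds whenever $\Ext^i(\bar S^w,\Lambda^u)\neq0$.

Now suppose $\Ext^i(\bar S^w,\bar S^u)\neq0$. Applying \eqref{eq:koszul} to $\bar S^u$ gives $\Ext^{i+b}(\bar S^w,\Lambda^b\otimes S^{u-pb})\neq0$ for some $b$. By (F2) and the above, we can write $w=w_1+w_2$ and $i+b=i_1+i_2$ with
\[ w_1-pb\leq\lambda(i_1-b),\qquad w_2-(u-pb)\leq\lambda i_2+\eta. \]
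Adding these gives the lemma for $\bar S^w$.

Finally, $(I^w)^\#$ is the increasing union of the functors $(I^w/I^{w'})^\#$. By (F3), $\Ext^i(I^w,\bar S^u)$ is the colimit of the groups $\Ext^i(I^w/I^{w'},\bar S^u)$. If it is nonzero, then so is $\Ext^i(\bar S^{w'},\bar S^u)$ for some $w'\geq w$.
\end{proof}

Let $e$ span a line $L\subset V$, and put $t=[e]-1\in\F_p[V]$. Put $a_{2j}=pj$ and $a_{2j+1}=pj+1$. For each $w$ there is an exact sequence
\begin{equation}\label{eq:periodic}
\cdots\xrightarrow{\,t\,}I^{w-a_2}(V)\xrightarrow{\,t^{p-1}}I^{w-a_1}(V)\xrightarrow{\,t\,}I^{w-a_0}(V)\to I^w(V/L)\to0.
\end{equation}
Indeed, $\F_p[V]$ is a truncated polynomial algebra with $t$ as one of its variables, and $I^w(V)$ is spanned by the monomials of degree at least $w$.

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
On both $\cV$ and $\cL$, the scalars $c\in\F_p^\times$ are natural automorphisms of the identity functor. They act on $\bar S^w$ by $c^w$. Hence all Ext groups between $\bar S^w$ and $\bar S^u$, evaluated on $V$ or on $V/L$, vanish unless $w\equiv u\pmod{p-1}$. We may therefore replace $w$ by the least integer $w'\geq w$ congruent to $u$. As $p-1$ divides $\omega$, we then have $w-u\geq s\omega+p-1$ in (i) and $w-u\geq s\omega$ in (ii). In both cases \eqref{eq:margin} gives
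\[ w-u>\lambda i+\eta. \]
Part (i) now follows from Lemma~\ref{lem:estimate}.

For (ii), let $\cL_0$ be the category of pairs $(V,e)$ with $e\neq0$, and linear maps preserving $e$. The category $\cL$ is equivalent to the product of $\cL_0$ with the group $\F_p^\times$. So Ext groups over $\cL$ inject into those over $\cL_0$. The forgetful functor $\cL_0\to\cV$ has the left adjoint $V\mapsto(V\oplus\F_p,(0,1))$. Precomposition with these two functors is an adjoint pair of exact functors, whence
\[ \Ext^*_{\cL_0}(F(V),\bar S^u(V))=\Ext^*_\cV(F(V),\bar S^u(V\oplus\F_p)) \]
for any functor $F$ on $\cV$. The target on the right is a sum of functors $\bar S^{u'}$ with $u'\leq u$.

The resolution \eqref{eq:periodic} is natural on $\cL_0$. If the group in (ii) were nonzero, we would therefore have $\Ext^{i-j}_\cV(I^{w-a_j},\bar S^{u'})\neq0$ for some $j$ and some $u'\leq u$. Since $a_j\leq\lambda j$, Lemma~\ref{lem:estimate} would give $w-u\leq\lambda i+\eta$, a contradiction.
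\end{proof}

\section{The cardinality class}\label{sec:card}

Connective Morava $K$-theory $k(n)$ is a complex oriented ring spectrum with coefficient ring $\F_p[v]$, where $v=v_n$ has homotopy degree $\nu$. Its $p$-series is $vy^{p^n}$, and there is a cofibre sequence
\begin{equation}\label{eq:cofibre}
\Sigma^\nu k(n)\xrightarrow{\ v\ }k(n)\xrightarrow{\ \rho\ }H\F_p\xrightarrow{\ \partial\ }\Sigma^{\nu+1}k(n).
\end{equation}
Here $\rho$ is multiplicative, and $\rho\partial$ is the Milnor operation $Q_n$ up to a unit.

\begin{defn}
Let $V$ be a representation of a finite group $G$ over $\F_p$. Its \emph{cardinality class} $[V]\in k(n)^0(BG)$ is the transfer of $1$ along the covering $V\hq G\to BG$.
\end{defn}

This class is natural in $G$, and $[V\oplus V']=[V][V']$. Suppose $L\cong\F_p^r$ is a subspace of $V^G$, acting on $V$ by translation. Consider the projections
\[ BG\xleftarrow{\ \pi\ }(V/L)\hq G\simeq V\hq(G\times L)\xrightarrow{\ \tau\ }BL. \]
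The covering $V\hq G\to(V/L)\hq G$ is pulled back along $\tau$ from the universal cover of $BL$. The transfer of $1$ along the universal cover of $B\F_p$ is the $p$-series divided by $y$ \cite[\S4]{QuillenMU}. Therefore
\begin{equation}\label{eq:factor}
[V]=v^r\,\pi_!\tau^*\big((y_1\cdots y_r)^{p^n-1}\big),
\end{equation}
where the $y_a\in k(n)^2(BL)$ are the Euler classes of a basis of characters of $L$.

\begin{thm}\label{thm:divisible}
Let $V$ have dimension $N$ over $\F_p$, and let $m\geq1$. Then $[V]$ is divisible by $v^m$ if $N>(m-1)\kappa_n$. For $m=2$ it suffices that $N>p^n$.
\end{thm}

The proof lifts the filtration $I^w$ to spectra, with $v$ given weight $\omega$. We work in the stable $\infty$-categories of functors from $\cV$ and from $\cL$ to spectra. For functors $F,F'$ to $\F_p$-vector spaces we have
\begin{equation}\label{eq:em}
[HF,\Sigma^iHF']=0\quad\text{if}\quad\Ext^j(F,F')=0\text{ for all }j\leq i.
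\end{equation}
Indeed, such maps are the same as $H\F_p$-module maps out of $H\F_p\wedge HF$. These are computed in the derived category of functors to vector spaces. The source is connective, and each of its homotopy functors is a finite sum of copies of $F$.

Put $Y(V)=k(n)/v^m\wedge V_+$. Its homotopy is $\F_p[V]$ in each degree $s\nu$ with $0\leq s<m$, and zero otherwise.

\begin{lemma}\label{lem:filtration}
For each $w$ there is a functor $Y^w$ on $\cV$, with a map $Y^w\to Y$ which is injective on homotopy and has image $I^{w-s\omega}$ in degree $s\nu$, for $0\leq s<m$.
\end{lemma}
\begin{proof}
We construct maps $X_s\to\tau_{\geq s\nu}Y$ with the corresponding property by descending induction, starting from $X_m=0$. Let $C$ be the cofibre of $X_{s+1}\to\tau_{>s\nu}Y$. It is a finite iterated extension of objects $\Sigma^{s'\nu}H\bar S^u$ with $s'>s$ and $u<w-s'\omega$. By Proposition~\ref{prop:ext}(i) and \eqref{eq:em}, every map $\Sigma^{s\nu}HI^{w-s\omega}\to\Sigma C$ is null. So the restricted Postnikov invariant
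\[ \Sigma^{s\nu}HI^{w-s\omega}\to\Sigma^{s\nu}HI^0\to\Sigma\tau_{>s\nu}Y \]
lifts to $\Sigma X_{s+1}$. Let $X_s$ be the fibre of a lift. It maps to $\tau_{\geq s\nu}Y$ as required. Set $Y^w=X_0$.
\end{proof}

A morphism in $\cL$ induces a pullback square between the maps of finite sets $V\to V/L$. So the transfer $Y(V/L)\to Y(V)$ is a map of functors on $\cL$.

\begin{lemma}\label{lem:lift}
The transfer lifts to a map $Y^w(V/L)\to Y^{w+p-1}(V)$ of functors on $\cL$.
\end{lemma}
\begin{proof}
Write $X=Y^w(V/L)$, and let $C$ be the cofibre of $Y^{w+p-1}(V)\to Y(V)$. We must show that the composite $f\colon X\to C$ is null. On homotopy, the transfer sends a coset $x+L$ to the sum of its elements, which is $[x]t^{p-1}$. It therefore carries $I^u(V/L)$ into $I^{u+p-1}(V)$, and $f$ is zero on homotopy.

Let $a=s'\nu$, and suppose inductively that $X\to\tau_{<a}C$ is null. Then $X\to\tau_{\leq a}C$ lifts to a map $g\colon X\to\Sigma^aH\pi_aC$. Since $\pi_ag=0$, the map $g$ factors through $\tau_{<a}X$. The homotopy of $\tau_{<a}X$ is $I^{w-s\omega}(V/L)$ in the degrees $s\nu$ with $0\leq s<s'$. The functor $\pi_aC$ has a finite filtration with quotients $\bar S^u(V)$, where $u<w+p-1-s'\omega$. By Proposition~\ref{prop:ext}(ii) and \eqref{eq:em}, $g$ is null. This completes the induction.
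\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divisible}]
We must show that $[V]$ maps to zero in $(k(n)/v^m)^0(BG)$. Restriction to a Sylow $p$-subgroup is injective, so we may assume that $G$ is a $p$-group. Then $V$ has an invariant complete flag $0=V_0\subset\dots\subset V_N=V$. The image of $[V]$ is obtained by applying to the unit the $G$-equivariant composite
\[ Y(0)=Y(V/V_N)\to Y(V/V_{N-1})\to\dots\to Y(V)\to Y(0), \]
which consists of $N$ transfers followed by the map induced by $V\to0$. Now $Y^0\simeq Y$. By Lemma~\ref{lem:lift}, the composite factors equivariantly through $Y^{(p-1)N}(0)$. The homotopy groups of this spectrum are the groups $I^{(p-1)(N-s\kappa_n)}(0)$ with $0\leq s<m$. They vanish if $N>(m-1)\kappa_n$.

Now let $m=2$ and $N>p^n$, and take $L=V_1$. By \eqref{eq:factor} and \eqref{eq:cofibre}, it suffices to show that $\pi_!\tau^*(y^{p^n-1})=0$ in $H^*(G;\F_p)$. Let $x\in H^1(L)$ have Bockstein $y$. Then $y^{p^n-1}=Q_{n-1}(xy^j)$ with $j=p^n-p^{n-1}-1$. Steenrod operations commute with $\pi_!\tau^*$, so it suffices to show $\pi_!\tau^*(xy^j)=0$.

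For $w=0$, the resolution \eqref{eq:periodic} is the periodic resolution for $L$, tensored over $L$ with $\F_p[V]$. Hence the class $\tau^*(xy^j)\in\Ext^{2j+1}_G(\F_p[V/L],\F_p)$ is represented, up to a unit, by the augmentation of its term in degree $2j+1$. The transfer $\pi_!$ is restriction to the span of the sum of all elements of $V/L$. This span is $I^w(V/L)$ with $w=(p-1)(N-1)$, and it is resolved by the subcomplex \eqref{eq:periodic}. The augmentation vanishes on the term $I^{w-a_{2j+1}}(V)$ of the subcomplex, because $a_{2j+1}=(p-1)(p^n-1)<w$.
\end{proof}

\section{Lower degrees for odd primes}\label{sec:odd}

We now divide the cardinality class by a power of $v$ and reduce to ordinary cohomology. The quotient is only defined up to $v$-power torsion, so we first check that this ambiguity does no harm.

For $E$ elementary abelian, let $\bar R(E)$ be the quotient of $H^*(E;\F_q)$ by the ideal generated by $H^1$ and the $p^n$-th powers of the linear forms in $R(E)$. It is natural in $E$, and $\bar R(E\times E')=\bar R(E)\otimes\bar R(E')$. A class with nonzero image in $\bar R(E)$ is non-nilpotent, since its image in the domain $H^*(E)/(H^1)\cong R(E)$ is nonzero.

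\begin{lemma}\label{lem:torsion}
If $\alpha\in k(n)^*(BE)$ has even degree and is killed by a power of $v$, then $\rho(\alpha)$ maps to zero in $\bar R(E)$.
\end{lemma}
\begin{proof}
The derivation $Q_n$ sends each exterior generator of $H^*(E;\F_p)$ to the $p^n$-th power of its Bockstein, and kills the polynomial generators. Thus its image maps to zero in $\bar R(E)$, and its homology is concentrated in even degrees.

Suppose $v^j\alpha=0$ with $j\geq2$. Then $v^{j-1}\alpha=\partial a$ with $a$ of odd degree, and $\rho\partial a=0$. So $a=\rho\partial b$ for some $b$, and $v^{j-1}\alpha=\partial\rho\partial b=0$. By induction $v\alpha=0$. Hence $\alpha$ is in the image of $\partial$, and $\rho(\alpha)$ is in the image of $Q_n$.
\end{proof}

\begin{thm}\label{thm:odd}
Let $p$ be odd, $k\geq2$ and $N\leq kp^n$. Suppose that $rN>(rk-1)\kappa_n$, or that $r=1$, $k=2$ and $N>p^n$. Then $H^{2rk(p^n-1)}(GL_N\F_q;\F_p)$ contains a non-nilpotent element.
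\end{thm}
\begin{proof}
The space $\F_q^N$ has dimension $rN$ over $\F_p$. By Theorem~\ref{thm:divisible},
\[ [\F_q^N]=v^{rk}c\quad\text{for some}\quad c\in k(n)^{rk\nu}(BGL_N\F_q). \]
We show that $\rho(c)$ is non-nilpotent.

Since $(k-1)p^n<N\leq kp^n$, we can write $N$ as a sum of $k$ integers between $2$ and $p^n$. Lemma~\ref{lem:blocks} then gives an $N$-dimensional representation $V=M_1\oplus\dots\oplus M_k$ of $E=E_1\times\dots\times E_k$, where each $M_j$ is a block of rank at most $n$. Applying \eqref{eq:factor} to the fixed line $L=\F_q$ of $M_j$ gives $[M_j]=v^rc_j$, where
\[ \rho(c_j)=\sum_{z\in W_j}z^*\big((y_1\cdots y_r)^{p^n-1}\big). \]
The sum runs over $W_j=(M_j/L)^{E_j}$, because only fixed points contribute to the transfer in ordinary cohomology.

The top degree of $\bar R(L)$ is one-dimensional. It is spanned by the $(p^n-1)$-th power of the product of any basis of linear forms, and in particular of the basis given by the powers of Frobenius. So the image of $\rho(c_j)$ in $\bar R(E_j)$ is a nonzero scalar times $\sum_z(z_0\cdots z_{r-1})^{p^n-1}$. This is nonzero by Lemma~\ref{lem:sums}(ii).

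Finally, $v^{rk}c(V)=[V]=v^{rk}c_1\cdots c_k$. By Lemma~\ref{lem:torsion}, the classes $\rho(c(V))$ and $\rho(c_1)\cdots\rho(c_k)$ have the same image in $\bar R(E)=\bigotimes_j\bar R(E_j)$. This image is nonzero.
\end{proof}

\section{Lower degrees for $\F_2$}\label{sec:two}

Here $q=2$. Let $\cA$ be the Steenrod algebra, write $\Ext_\cA^{s,t}=\Ext_\cA^{s,t}(\F_2,\F_2)$, and let $h_n\in\Ext_\cA^{1,2^n}$ be the usual generators. The next lemma is classical, and we include a proof for convenience.

\begin{lemma}\label{lem:tower}
If $n\geq1$ and $0\leq j<2^{n-1}$, then $h_0^jh_n\neq0$.
\end{lemma}
\begin{proof}
Consider the comodule $H_*ku=\F_2[\zeta_1^2,\zeta_2^2,\zeta_3,\dots]\subset\cA_*$. Its $\Sq^1$-homology is $\F_2[\zeta_1^2]$, and its Ext algebra is $\F_2[h_0,v_1]$ with $v_1$ in bidegree $(1,3)$. The element $\zeta_1^{2^n}$ is primitive in $H_*ku/\F_2$. It gives a class $a\in\Ext^{0,2^n}(H_*ku/\F_2)$ whose image under the connecting map is $h_n$. Restricting to the subalgebra generated by $\Sq^1$ shows that $h_0^ja\neq0$ for all $j$. For $j<2^{n-1}$ we have $\Ext^{j,j+2^n}(H_*ku)=0$, so the connecting map is injective in this bidegree.
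\end{proof}

Let $V$ be an $N$-dimensional representation of a finite group $G$. The polynomial algebra $S=H^*(V)$ is a graded module over the cocommutative Hopf algebra $\cA\otimes\F_2G$. For a $G$-invariant set $X$ of nonzero linear forms spanning $V^*$, form the \v Cech complex
\[ C(X)=\bigotimes_{x\in X}\big(S\to S[x^{-1}]\big), \]
with tensor products over $S$. The Steenrod operations extend to the localizations by the Cartan formula, so $C(X)$ is a complex of $\cA\otimes\F_2G$-modules.

Its cohomology is the local cohomology of $S$, which lies in cohomological degree $N$. The top internal degree of this module is $-N$, and it is one-dimensional there. In the derived category we therefore have a composite
\begin{equation}\label{eq:singer}
\Sigma^{-N}\F_2\to H^NC(X)\simeq C(X)[N]\to S[N]\to\F_2[N],
\end{equation}
where $\Sigma$ shifts the internal degree. It defines a class
\[ \varepsilon(V)\in\Ext^{N,N}_{\cA\otimes\F_2G}(\F_2,\F_2)=\bigoplus_s\Ext_\cA^{s,N}\otimes H^{N-s}(G). \]

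For $X\subset X'$, the projection $C(X')\to C(X)$ is a quasi-isomorphism. So $\varepsilon(V)$ is independent of $X$ and natural in $G$. Taking unions of spanning sets shows that $\varepsilon(V\oplus V')=\varepsilon(V)\varepsilon(V')$. For the trivial line we have $\varepsilon(\F_2)=h_0$, because $\Sq^1x^{-1}=1$.

\begin{thm}\label{thm:two}
If $2\leq N<3\cdot2^{n-1}$, then $H^{2^n-1}(GL_N\F_2;\F_2)$ contains a non-nilpotent element.
\end{thm}
\begin{proof}
The case $N\leq2^n$ is \cite[Theorem~1]{LS}, so let $N=2^n+j$ with $0<j<2^{n-1}$.

For a representation $V$ of $G$, let $G\times\Z/2$ act on $V\oplus V$ with $\Z/2$ exchanging the summands. The composite \eqref{eq:singer} for $V\oplus V$ is the tensor square of the one for $V$, with $\Z/2$ exchanging the factors. By the construction of the Steenrod squares in the cohomology of a cocommutative Hopf algebra \cite{May},
\[ \varepsilon(V\oplus V)=P(\varepsilon(V)),\qquad\text{where}\quad P(a)=\sum_i\Sq^i(a)\,x^{|a|-i}. \]
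Here $x$ generates $H^1(\Z/2)$ and $|a|$ is the cohomological degree. The operation $P$ is additive and multiplicative. It is injective on group cohomology, where $\Sq^0=1$. It does not lower the degree $s$ in $\Ext_\cA$, and $P(h_i)=h_{i+1}x+h_i^2$.

Starting from the trivial line, $n$ such doublings give the regular representation $\F_2E$ of $E=(\Z/2)^n$. By induction, $\varepsilon(\F_2E)$ has no component with $s=0$, and its component with $s=1$ is $h_n\otimes d_n$. Here $d_0=1$ and $d_{i+1}=xP(d_i)$, so $d_n\neq0$.

Hence the component of $\varepsilon(\F_2E\oplus\F_2^j)$ with $s=j+1$ is $h_0^jh_n\otimes d_n$. By Lemma~\ref{lem:tower}, there is a linear functional on $\Ext_\cA^{j+1,N}$ with value $1$ on $h_0^jh_n$. Apply it to the class $\varepsilon$ of the defining representation of $GL_N\F_2$. The result is a class of degree $2^n-1$ which restricts to $d_n\neq0$ on $E$.
\end{proof}

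\begin{vista}\label{vista}
One would like to know, for every $N$ and $q$, exactly which degrees contain non-nilpotent elements. Our results fall short of this in two ways. First, the least degree is determined only for the values of $N$ over $\F_2$ noted in the introduction. Theorem~\ref{thm:odd} is vacuous when $rk>p$, and for $r=1$ and $k\geq3$ it misses the intervals $(k-1)p^n<N\leq(k-1)\kappa_n$. We do not know whether the least positive degree of a non-nilpotent element for $GL_N\F_p$ is $O(N+p)$ uniformly in $p$. Second, we do not know the best constant in Theorem~\ref{intro:every}. Over $\F_2$, the degree from which non-nilpotent elements occur without interruption lies between $2N/3-1$ and $4N$.
\end{vista}

\end{document}
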